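\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{tble}[equation]{Table}
\newcommand{\Z}{\mathbb Z}
\newcommand{\inc}{\operatorname{in}}

\title[Minimizing coincidence numbers]{Minimizing coincidence numbers of maps\\
from spheres into arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koschorke calculated the strong Nielsen number $N^\#$ and the minimum numbers
$MCC$ and $MC$ of coincidence components and points for maps from spheres to
projective spaces. We extend his table to all target manifolds, and we prove that
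the Wecken equality $MCC=N^\#$ holds for all maps from spheres to $n$--manifolds
if and only if $n\le4$. In every dimension $n\ge5$ it fails already for roots,
which answers a question of Koschorke. For odd $n$ the difference $MCC-N^\#$ can
be any positive integer. Moreover the known range $m\le 2n-3$ of the Wecken
theorem for roots of maps $S^m\to N^n$ is best possible. The counterexamples come
from rational homology spheres whose root theory contains the problem of lifting
homotopy classes of spheres to Moore spaces.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

Consider maps $f_1,f_2\colon S^m\to N$, where $N$ is a smooth connected
$n$--manifold without boundary and $m,n\ge2$. As $f_1$ and $f_2$ vary in their
homotopy classes, let $MC(f_1,f_2)$ be the least number of points, and
$MCC(f_1,f_2)$ the least number of pathcomponents, of the coincidence set
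$\{x\mid f_1(x)=f_2(x)\}$. The pair is \emph{loose} if these numbers vanish.

A generic coincidence set is a framed submanifold of $S^m$ with a map to the loop
space $\Omega N$. Its bordism class is Koschorke's invariant
\[
\omega^\#(f_1,f_2)\in\pi_m(S^n\wedge(\Omega N)^+),
\]
and the \emph{strong Nielsen number} $N^\#(f_1,f_2)$ counts the components of
$\Omega N$ which contribute nontrivially to it (see \cite{K2}). The following
facts are known.

\begin{thm}[Koschorke]\label{known}
Put $k=\#\pi_1(N)$.
\begin{enumerate}
\item[(i)] $N^\#\le MCC\le MC$. If $n\ge3$, then $MCC\le k$, and $MC\le k$ or
$MC=\infty$ \cite[1.10]{K3}.
\item[(ii)] $N^\#\in\{0,1,k\}$, and $N^\#=0$ if and only if $\omega^\#=0$
\cite[1.30, 1.31]{K4}.
\item[(iii)] $MCC=N^\#$ if $m\le2n-3$ \cite[1.10]{K1}.
\item[(iv)] All pairs are loose if $m<n$, or $N$ is noncompact, or $k=\infty$
\cite[1.3]{K4}.
\end{enumerate}
\end{thm}

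In \cite[1.17]{K3} Koschorke determined all three numbers when $N$ is a
projective space; he treated spherical space forms in \cite{K2,K6}. For these
targets $MCC$ exceeds $N^\#$ by at most one, and only when $n$ is even and the
problem reduces to a selfcoincidence problem $(f,f)$. Such exceptions have been
studied closely by Gon\c calves and Randall \cite{GR} and by Koschorke and Randall
\cite{KR}. No exception appeared in the \emph{root case}, where $f_2=*$ is
constant. This led to the following question.

\begin{quest}[{\cite[1.12]{K4}; see also \cite[Question B]{K5}}]\label{Q}
Is the sequence
\begin{equation}\label{seq}
\pi_m(N-\{*\})\longrightarrow\pi_m(N)
\xrightarrow{\ \omega^\#(-,*)\ }\pi_m(S^n\wedge(\Omega N)^+)
\end{equation}
exact for all $m$ and $N$?
\end{quest}

We first extend \cite[1.17]{K3} to every target. By \ref{known}(iv) and the known
cases $N=S^2$, $\mathbb RP(2)$ we may assume that $m,n\ge3$, that $N$ is closed,
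and that $k$ is finite. Let $V$ be the universal covering space of $N$ and $G$ its
group of covering transformations. Choose a closed ball $D\subset V$ whose
interior contains a whole fiber, put $V_0=V-\mathring D$, and let
$\alpha\colon S^{n-1}=\partial D\to V_0$ be the inclusion. We use the
homomorphisms
\begin{equation}\label{diagram}
\begin{CD}
\pi_m(V) @>{\partial}>> \pi_{m-1}(S^{n-1}) @>{E}>> \pi_m(S^n)\\
@. @VV{c}V @VV{\inc_*}V\\
\pi_m(V) @>{\delta}>> \pi_m(V,V_0) @>{\tau}>> \pi_m(S^n\wedge(\Omega V)^+).
\end{CD}
\end{equation}
Here $\partial$ is the boundary homomorphism of the tangent sphere bundle, $E$ is
the suspension, $\delta$ and
$c\colon\pi_{m-1}(S^{n-1})\cong\pi_m(D,\partial D)\to\pi_m(V,V_0)$ are induced by
inclusions, $\inc$ is given by the constant loop, and $\tau$ is a
Pontryagin--Thom homomorphism (see Section \ref{sec2}). Put
\[
L=\ker\delta\ \subset\ K=\ker(\tau\delta),\qquad
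o(a_1,a_2)=\delta(a_1-a_2)+c\,\partial a_2\quad\text{for }a_1,a_2\in\pi_m(V).
\]
Write $a_1\equiv_La_2$ if $a_1-ga_2\in L$ for some $g\in G$, and define $\equiv_K$
in the same way. Finally let $i_2,\dots,i_k$ be the inclusions of the $k-1$
spheres into $V_0\vee S^{n-1}\vee\dots\vee S^{n-1}$ and put
\begin{equation}\label{Lambda}
\Lambda=\{\beta\in\pi_{m-1}(S^{n-1})\mid
(\alpha+i_2+\dots+i_k)\circ\beta=i_2\circ\beta+\dots+i_k\circ\beta\}.
\end{equation}
Thus $\Lambda=\ker\alpha_*$ if $k=1$, and $\Lambda$ always contains the suspended
elements of $\ker\alpha_*$.

\begin{thm}\label{main}
Assume that $m,n\ge3$ and that $N$ is closed with $k=\#\pi_1(N)<\infty$. Given
$f_1,f_2\colon S^m\to N$, let $a_1,a_2\in\pi_m(V)$ be the classes of any liftings.
Then exactly one row of Table \ref{table} applies, and it gives $N^\#(f_1,f_2)$
and $MCC(f_1,f_2)$. Moreover
\[
MC(f_1,f_2)=\begin{cases}
MCC(f_1,f_2)&\text{if }\delta(a_1-a_2)\in c(\Lambda),\\
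\infty&\text{otherwise.}\end{cases}
\]
Each of the nine rows occurs for suitable $m$ and $N$.
\end{thm}

\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll|c|c|}\hline
\multicolumn{2}{l|}{Condition}&$N^\#$&$MCC$\\ \hline\hline
1) $k=1$,&$o(a_1,a_2)=0$&0&0\\ \hline
2) $k=1$,&$o(a_1,a_2)\ne0$, \ $\tau o(a_1,a_2)=0$&0&1\\ \hline
3) $k=1$,&$\tau o(a_1,a_2)\ne0$&1&1\\ \hline
4) $k\ge2$,&$a_1\equiv_La_2$, \ $\partial a_2=0$&0&0\\ \hline
5) $k=2$,&$a_1\equiv_La_2$, \ $\partial a_2\ne0$, \ $E\partial a_2=0$&0&1\\ \hline
6) $k=2$,&$a_1\equiv_La_2$, \ $E\partial a_2\ne0$&1&1\\ \hline
7) $k\ge2$,&$a_1\equiv_Ka_2$, \ $a_1\not\equiv_La_2$, \ $E\partial a_2=0$&0&$k$\\ \hline
8) $k=2$,&$a_1\equiv_Ka_2$, \ $a_1\not\equiv_La_2$, \ $E\partial a_2\ne0$&1&2\\ \hline
9) $k\ge2$,&$a_1\not\equiv_Ka_2$&$k$&$k$\\ \hline
\end{tabular}
\end{center}

\begin{tble}\label{table}
The numbers $N^\#$ and $MCC$ for maps from $S^m$ to a closed manifold whose
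fundamental group has order $k$.
\end{tble}

For $N=\mathbb RP(n)$ we have $K=L=0$, $c=E$ and $\Lambda=\pi_{m-1}(S^{n-1})$, and
we recover the real cases of \cite[1.17]{K3}. For complex and quaternionic
projective spaces other than spheres, $\Lambda=0$, and rows 1--3 give the remaining
cases when combined with \cite[4.6]{K3}. Rows 7 and 8 have no counterpart in
\cite{K3}: they require $K\ne L$, which means that \eqref{seq} is not exact. Most
of our work goes into deciding when this happens.

\begin{thm}\label{wecken}
For $n\ge2$ the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $MCC(f_1,f_2)=N^\#(f_1,f_2)$ for all $m\ge2$, all $n$--manifolds $N$
and all $f_1,f_2\colon S^m\to N$;
\item[(ii)] the sequence \eqref{seq} is exact for all $m\ge2$ and all
$n$--manifolds $N$;
\item[(iii)] $n\le4$.
\end{enumerate}
\end{thm}

Here is a more precise form of the negative answer to Question \ref{Q}.

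\begin{thm}\label{roots}
Let a finite group $G$ of order $k\ge1$ act smoothly and freely on $S^n$. In each
of the cases below there are a closed $n$--manifold $N$ with $\pi_1(N)\cong G$ and
a map $f\colon S^m\to N$ such that
\[
\omega^\#(f,*)=0,\qquad N^\#(f,*)=0,\qquad MCC(f,*)=k.
\]
\begin{enumerate}
\item[(a)] $m=2n-2$ and $n=16$.
\item[(b)] $m=2n-1$ and $n=2^i-1$, $i\ge4$.
\item[(c)] $m=2n$, and either $n=5$ or $n\equiv2\ (4)$, $n\ge10$.
\item[(d)] $n\ge6$ is arbitrary and $m$ lies in a certain infinite set depending
only on $n$. Here we can achieve in addition that $MC(f,*)=k$ if $n$ is odd and
$MC(f,*)=\infty$ if $n$ is even.
\end{enumerate}
\end{thm}

By (a), the bound $m\le2n-3$ in \ref{known}(iii) is sharp even for roots and simply
connected targets. By (b), excluding finitely many $n$ could improve it by at most
one. Cyclic groups $G$ show that $MCC-N^\#$ is unbounded for every odd $n\ge5$ and
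a suitable fixed $m$. By (d), the finiteness of $MC$ cannot be read off from
$\omega^\#$, so the exactness hypothesis in the finiteness criterion of
\cite[Section 6]{K2} cannot be dropped. We do not determine, for each individual
$n\ge5$, the least $m$ for which exactness can fail; for $n=16$ it is $30$.

The splitting of a pair into a root part and a selfcoincidence part, and the device
of gathering a fiber in one ball, are taken from \cite{K2,K4}. The main new
ingredient is Proposition \ref{W}, which transfers root problems in certain
manifolds to Moore spaces. The table is established in Section \ref{sec3}, Theorem
\ref{roots} in Section \ref{sec5}, and Theorem \ref{wecken} in Section \ref{sec6}.

\section{A complete looseness obstruction}\label{sec2}

In this section $V$ is any closed simply connected $n$--manifold and $m,n\ge3$. We
compare $\omega^\#$ with the homomorphism $o$. The spaces $V$, $V_0$ and
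$V\times V-\Delta$ (where $\Delta$ is the diagonal) are simply connected, so base
points play no role. We have the exact sequence
\begin{equation}\label{pair}
\pi_m(V_0)\longrightarrow\pi_m(V)\xrightarrow{\ \delta\ }\pi_m(V,V_0)
\xrightarrow{\ d\ }\pi_{m-1}(V_0),\qquad dc=\alpha_*.
\end{equation}

Let $PV\to V$ be the fibration of paths starting at a base point in $\partial D$.
Over $D$ it is fiber homotopy equivalent to $D\times\Omega V$. Collapsing the part
over $V_0$ defines
\[
\tau\colon\ \pi_m(V,V_0)\cong\pi_m(PV,PV|V_0)\longrightarrow
\pi_m(S^n\wedge(\Omega V)^+).
\]
Lifting $D$ by straight paths, and using naturality with respect to the cone on a
map $\gamma$ of spheres, we obtain
\begin{equation}\label{tau}
\tau c=\pm\inc_*E,\qquad \tau\delta(a\circ E\gamma)=\tau\delta(a)\circ E\gamma .
\end{equation}
The projection $S^n\wedge(\Omega V)^+\to S^n$ is left inverse to $\inc$, so
$\inc_*$ is injective. This projection turns $\tau$ into the collapse homomorphism
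$\pi_m(V,V_0)\to\pi_m(V/V_0)$. In particular $\tau$ is injective if $V$ is a
homotopy sphere, since $V_0$ is then contractible.

We fix the sign of $\partial$ so that $\partial[f]$ is the index of a section of
$f^*TV$ with a single zero (compare \cite[Section 5]{K3}).

\begin{prop}\label{obstr}
A pair $(a_1,a_2)\in\pi_m(V)\oplus\pi_m(V)$ is loose if and only if
$o(a_1,a_2)=0$. Moreover $\omega^\#(a_1,a_2)=0$ if and only if
$\tau o(a_1,a_2)=0$.
\end{prop}

\begin{proof}
Let $y$ be the center of $D$. The second projection makes
$(V\times V,V\times V-\Delta)$ a bundle pair with fiber $(V,V-\{y\})$. Hence
$\pi_m(V\times V,V\times V-\Delta)\cong\pi_m(V,V_0)$. Let $o'(a_1,a_2)$ be the
image of $(a_1,a_2)$ in this group. It is additive, it vanishes precisely for loose
pairs, and $o'(a,0)=\delta a$.

To compute $o'(a,a)$, represent $a$ by a map $f$ with constant value $y$ on a ball
$U\subset S^m$. Push the first copy of $f$ along a small section of $f^*TV$ which
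has no zeros outside $\mathring U$. The new pair has no coincidences outside
$\mathring U$, and it maps $(U,\partial U)$ to $(D,D-\{y\})\times\{y\}$ with
boundary class $\partial a$. Thus $o'(a,a)=c\,\partial a$, and $o'=o$.

The bordism class of coincidence data is defined, and homotopy invariant, for all
maps $(D^m,S^{m-1})\to(V\times V,V\times V-\Delta)$. So $\omega^\#(a_1,a_2)$ can be
computed from a pair $(h,y)$, where $h$ represents $o(a_1,a_2)$ and is transverse
to $y$. Its data are the framed manifold $h^{-1}(y)$ and the images under $h$ of the
segments from the base point to this manifold. These are the Pontryagin--Thom data
of $\tau[h]$. (The framing convention of \cite{K2} involves parallel transport
along these paths. This changes the class by a fixed automorphism of the Thom space
and does not affect its vanishing.)
\end{proof}

\section{Minimum numbers and covering spaces}\label{sec3}

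In this section we establish Table \ref{table} and the formula for $MC$. Let
$y_1,\dots,y_k\in\mathring D$ be the fiber over $*\in N$. Choose small disjoint
balls $D_j\subset\mathring D$ around these points and put
$V_k=V-\bigcup\mathring D_j$. Up to homotopy this is the universal covering space of
$N-\{*\}$. Pushing outwards from $\partial D_1$ gives
\begin{equation}\label{wedge}
V_k\simeq V_0\vee\partial D_2\vee\dots\vee\partial D_k,\qquad
i_1=\alpha+i_2+\dots+i_k .
\end{equation}
Here $i_j$ is the inclusion of $\partial D_j$; we orient $D_1$ like $D$ and the
other balls oppositely. In particular $i_1$ has a left homotopy inverse if $k\ge2$.

\begin{lem}\label{self}
Let $f\colon S^m\to N$ lift to $a\in\pi_m(V)$. Then $MC(f,f)\le1$. If $k\ge2$, then
$(f,f)$ is loose if and only if $\partial a=0$. If $k\ge3$, then $\partial a=0$.
\end{lem}

The first two claims are in \cite[Section 1]{K6}, and so is the third when $k$ is
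not a prime. For all $k\ge3$ the weaker conclusion $E\partial a=0$ is in
\cite[1.21]{K4}.

\begin{proof}
The bundle $f^*TN$ has a section with at most one zero, and one without zeros if
$\partial a=0$. Push $f$ along it.

The boundary homomorphism of the fibration $N\times N-\Delta\to N$ takes $[f]$ to
$i_1\circ\partial a\in\pi_{m-1}(V_k)=\pi_{m-1}(N-\{*\})$, up to sign (see
\cite[5.4]{K3}). This element vanishes if $(f,f)$ is loose, and for $k\ge2$ it
follows that $\partial a=0$.

In any fibration the fundamental group of the fiber acts trivially on the image of
the boundary homomorphism. Hence $i_1\circ\partial a=g\circ i_1\circ\partial a$ for
every $g\in G$. Take $g\ne1$ and fill in the ball around $gy_1$. Then
$i_1\circ\partial a$ becomes trivial in the complement of $k-1$ balls. If $k\ge3$,
then $i_1$ still has a left homotopy inverse there, so $\partial a=0$.
\end{proof}

\begin{prop}\label{finite}
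Let $f\colon S^m\to N$ lift to $a\in\pi_m(V)$. Then $MC(f,*)$ is finite if and only
if $\delta a\in c(\Lambda)$.
\end{prop}

\begin{proof}
Let $\delta_k\colon\pi_m(V)\to\pi_m(V,V_k)$ be the natural map, and let
$c_j\colon\pi_{m-1}(S^{n-1})\to\pi_m(V,V_k)$ be defined by $D_j$. We first show
that $MC(f,*)<\infty$ if and only if
\begin{equation}\label{sum}
\delta_ka=c_1\beta_1+\dots+c_k\beta_k\quad\text{for some }
\beta_j\in\pi_{m-1}(S^{n-1}).
\end{equation}
By Brooks \cite{Br} the minimum $MC$ can be attained without deforming the second
map. If a representative of $a$ meets $\{y_1,\dots,y_k\}$ in finitely many points,
then $\delta_ka$ is the sum of its restrictions to small balls around these points,
by the homotopy addition theorem. This gives \eqref{sum}. Conversely, the cones on
the $\beta_j$ yield a representative $(D^m,S^{m-1})\to(V,V_k)$ of the right hand
side with just $k$ roots. If \eqref{sum} holds, it can be completed by a disk in
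$V_k$ to a representative of $a$.

Assume \eqref{sum}. Filling in $D_2,\dots,D_k$ gives $\delta a=c\beta_1$. Taking
boundaries gives $\sum i_j\circ\beta_j=0$. Project this equation to the sphere
$\partial D_j$ in \eqref{wedge} to get $\beta_j=-\beta_1$ for $j\ge2$. Thus
$\beta_1\in\Lambda$.

Conversely let $\delta a=c\beta$ with $\beta\in\Lambda$. Then
$c_1\beta-c_2\beta-\dots-c_k\beta$ has trivial boundary, so it equals $\delta_kb$
for some $b\in\pi_m(V)$. Filling in balls as before we find $\delta b=\delta a$.
Hence $a-b$ comes from $V_0\subset V_k$, and $\delta_ka=\delta_kb$ has the form
\eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for its last sentence]
Rows 1--3 follow from \ref{obstr} and \ref{known}. Let $k\ge2$. For $g,h\in G$,
additivity gives
\begin{equation}\label{key}
o(a_1,ga_2)=\delta(a_1-ha_2)+o(ha_2,ga_2)=\delta(a_1-ha_2)+
\begin{cases}0&\text{if }h\ne g,\\ c\,\partial(ha_2)&\text{if }h=g,\end{cases}
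\end{equation}
because distinct liftings of $f_2$ have no coincidences. By \cite[3.4]{K3},
$N^\#(f_1,f_2)$ is the number of $g\in G$ with $\omega^\#(a_1,ga_2)\ne0$, that is,
with $\tau o(a_1,ga_2)\ne0$.

If $a_1\not\equiv_Ka_2$, then every $g$ counts: apply \eqref{key} with some
$h\ne g$. If $a_1-ha_2\in K$, then only $g=h$ can count, and by \eqref{tau} it
counts precisely if $E\partial(ha_2)\ne0$. Since $h$ is a diffeomorphism,
$E\partial(ha_2)=\pm E\partial a_2$. This gives the column for $N^\#$.

If $a_1\not\equiv_La_2$, then by \eqref{key} none of the $k$ pairs $(a_1,ga_2)$ is
loose. The coincidence set of any pair homotopic to $(f_1,f_2)$ is therefore a
disjoint union of $k$ nonempty closed sets. So $MCC=k$ by \ref{known}(i).

Next recall that $MC$ is subadditive on $\pi_m(N\times N)$: base two pairs at a
point outside $\Delta$ and add them (compare \cite[6.2]{K2}). It is also unchanged
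under passage to the negative. We apply this to the image in $N$ of
\[
(a_1,a_2)=(a_1-ha_2,0)+(ha_2,a_2).
\]
The second summand projects to a pair freely homotopic to $(f_2,f_2)$. If
$a_1-ha_2\in L$, the first summand projects to a loose pair, since $V_0$ misses the
whole fiber over $*$. Then $MC(f_1,f_2)=MC(f_2,f_2)\le1$, and consequently
$MCC=MC$. Lemma \ref{self} now gives rows 4--6. It also shows that
$\partial a_2\ne0$ forces $k=2$, so the list is exhaustive.

Finally let $k\ge1$ and take $h=1$ in the decomposition above. By \ref{self} and
\ref{finite}, $MC(f_1,f_2)$ is finite precisely if $\delta(a_1-a_2)\in c(\Lambda)$.
In that case $MC=MCC$. Indeed, we have just seen this for rows 4--6; it is clear if
$MCC=0$; and it follows from \ref{known}(i) if $MCC=k$.
\end{proof}

\section{Rational homology spheres and Moore spaces}\label{sec4}

In this section we construct the targets for Theorem \ref{roots}. Fix a prime $p$.
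Let $P^n=S^{n-1}\cup_pe^n$ be the Moore space, $q\colon P^n\to S^n$ the pinch map,
and $F^n$ its homotopy fiber. Attach a ball $D^n$ to the bottom sphere of $P^n$ by
the identity and call the result $\bar P$. Then $\bar P\simeq S^n$, and the
inclusion $P^n\subset\bar P$ corresponds to $q$. As in \eqref{diagram} we have
homomorphisms
\[
\pi_m(S^n)\xrightarrow{\ \delta_P\ }\pi_m(\bar P,P^n)=\pi_{m-1}(F^n)
\xleftarrow{\ c_P\ }\pi_{m-1}(S^{n-1}).
\]
The kernel of $\delta_P$ consists of the classes which lift to $P^n$, and $c_P$ is
induced by the inclusion of the bottom cell of $F^n$. With suitable orientations
$\delta_P\iota_n=p\,c_P\iota_{n-1}$.

\begin{prop}\label{W}
Let $n\ge6$, or let $n=5$ and $p=2$. There is a closed simply connected rational
homology $n$--sphere $W=W^n_p$ such that every connected sum $V$ of one or more
copies of $W$, oriented arbitrarily, has the following properties.
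\begin{enumerate}
\item[(i)] If $p$ is odd, then $p\alpha=0$. If $p=2$, then
$2\alpha=z\circ\eta_{n-2}$ for some $z\in\pi_{n-2}(V_0)$.
\item[(ii)] There are homomorphisms $\rho\colon\pi_m(V,V_0)\to\pi_m(\bar P,P^n)$
with $\rho c=c_P$.
\item[(iii)] If $p$ is odd, there is a map $s\colon(\bar P,P^n)\to(V,V_0)$ with
$s_*c_P=c$ which is injective on all relative homotopy groups.
\end{enumerate}
\end{prop}

The manifold is obtained by the familiar method of reflecting in mirrors. Step 3
adapts a classical argument of Ganea and Gray; see Beben and Theriault \cite{BT} for
its use in the study of top cells of manifolds.

\begin{proof}
\emph{Step 1: the manifold.} Embed $P^2$ as a polyhedron in $S^{n-1}$, by general
position if $n\ge6$ and as $\mathbb RP(2)\subset S^4$ if $n=5$. Let $A$ be a smooth
regular neighbourhood and $B$ the closure of its complement. By Alexander duality
the reduced homology of $B$ is $\Z_p$, in degree $n-4$. Thus $A$ and $B$ are
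connected, and their unreduced suspensions are $SA\simeq P^3$ and
$SB\simeq P^{n-2}$.

Regard $D^n$ as a manifold with faces $A$, $B$ and a corner along $A\cap B$. Take
four copies $D_{\pm\pm}$. For $\epsilon=\pm$ glue $D_{+\epsilon}$ to
$D_{-\epsilon}$ along $A$, and $D_{\epsilon+}$ to $D_{\epsilon-}$ along $B$. In
other words, double $D^n$ along $A$ and then double the result along its boundary.
This gives a smooth closed manifold $W$. We take $D=D_{++}$ (the corner is
irrelevant for homotopy purposes), so that $W_0$ is the union of the other three
balls.

Similarly $Q=SA\times SB$ is the union of the four products of cones
$Q_{\epsilon\epsilon'}=C_\epsilon A\times C_{\epsilon'}B$. Let $Q_0$ be the union of
the three pieces other than $Q_{++}$. Up to homotopy $Q_0\subset Q$ is the inclusion
of the wedge into the product. Moreover
\[
Y:=Q_0\cap Q_{++}=(A\times CB)\cup(CA\times B)\simeq A*B\simeq P^2\wedge P^{n-2}.
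\]
Extend $A\subset CA$ and $B\subset CB$ over $D^n$. The resulting map
$D^n\to CA\times CB$ restricts to homotopy equivalences $A\to A\times CB$ and
$B\to CA\times B$, and to a map $u\colon S^{n-1}\to Y$. Its four copies define
$\Phi\colon(W,W_0)\to(Q,Q_0)$. By the gluing lemma $\Phi\colon W_0\to Q_0$ is a
homotopy equivalence, and it carries $\alpha$ to $u$. In particular
$W_0\simeq P^3\vee P^{n-2}$, and $W$ is a simply connected rational homology sphere.

\emph{Step 2: the map $u$.} Use $\Z_p$ coefficients for a moment. The restriction
$H^*(Q)\to H^*(Q_0)$ is onto, so $\Phi^*\colon H^i(Q)\to H^i(W)$ is onto for $i<n$.
Since $H^2(W)\ne0$, Poincar\'e duality shows that the top class of $W$ is a product
of classes of lower degree. So $\Phi^*$ is onto in degree $n$ too, and
$\Phi_*[W]\ne0$. As $H_n(Q_0)=0$, the image of this class in
$H_n(Q,Q_0)\cong H_{n-1}(Y)$ is nonzero. This image is $u_*[S^{n-1}]$.

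It follows that the Hurewicz image of $u$ generates $H_{n-1}(Y;\Z)\cong\Z_p$. The
space $Y$ is $(n-3)$--connected with $\pi_{n-2}(Y)\cong\Z_p$, and $n-2\ge3$. By
J.\,H.\,C.~Whitehead's exact sequence the Hurewicz kernel in $\pi_{n-1}(Y)$ is
$\pi_{n-2}(Y)\circ\eta_{n-2}$. It contains $pu$, and it is trivial if $p$ is odd.
This proves (i) for $W$.

The map $q\wedge1\colon P^2\wedge P^{n-2}\to P^n$ is bijective on
$H_{n-1}(-;\Z)$. Composing it with a selfmap of $P^n$ of suitable degree, we obtain
a map $Y\to P^n$ which takes $u$ to the class of the bottom sphere. It extends to
\begin{equation}\label{toP}
(Y\cup_uD^n,Y)\longrightarrow(\bar P,P^n),
\end{equation}
preserving the characteristic map of $D^n$ up to homotopy.

\emph{Step 3: a retraction.} Let $\pi\colon PQ\to Q$ be the path fibration and
$Z=\pi^{-1}(Q_0)$. The map $\Omega Q_0\to\Omega Q$ has a right homotopy inverse.
Hence $Z$ is simply connected and the fiber inclusion $\Omega Q\to Z$ is
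nullhomotopic. A fiber homotopy trivialization over the contractible space $Q_{++}$
restricts to
\[
\theta\colon Y\times\Omega Q\simeq\pi^{-1}(Y)\subset Z .
\]
Since $PQ$ is contractible, the Mayer--Vietoris sequence shows that $\theta$ and the
second projection induce an isomorphism
$\widetilde H_*(Y\times\Omega Q)\cong\widetilde H_*(Z)\oplus\widetilde H_*(\Omega Q)$.
Therefore $\theta$ factors, up to homotopy, through a homology equivalence
\[
(Y\times\Omega Q)/(*\times\Omega Q)\longrightarrow Z .
\]
Both spaces are simply connected, so this is a homotopy equivalence. Its inverse,
followed by the projection to $Y$, is a map $r\colon Z\to Y$ whose restriction to
$\pi^{-1}(Y)$ is homotopic to $\pi$. The inclusion $\pi^{-1}(Y)\subset Z$ is a
cofibration, being the pullback of a closed cofibration along a fibration. So we may
assume that $r=\pi$ on $\pi^{-1}(Y)$.

Let $\widehat W=\Phi^*(PQ)$, and let $\widehat W_0$ be its part over $W_0$. Send
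$(x,\lambda)\in\widehat W$ to $r(\lambda)\in Y$ if $x\in W_0$, and to $x\in D^n$ if
$x\in D$. For $x\in\partial D$ we have $r(\lambda)=\pi(\lambda)=u(x)$, so this
defines a map $(\widehat W,\widehat W_0)\to(Y\cup_uD^n,Y)$. Composing with
\eqref{toP} we get $R\colon(\widehat W,\widehat W_0)\to(\bar P,P^n)$. Put
\[
\rho\colon\ \pi_m(W,W_0)\cong\pi_m(\widehat W,\widehat W_0)
\xrightarrow{\ R_*\ }\pi_m(\bar P,P^n).
\]
The map $R$ takes a lifting of $D\subset W$ to the characteristic map of $D^n$, up
to homotopy. Thus $\rho c=c_P$.

\emph{Step 4: connected sums.} The space $V_0$ is homotopy equivalent to a wedge of
copies of $W_0$, and $\alpha$ is a signed sum of their attaching maps. Since
$\eta_{n-2}$ is a suspension, (i) follows. The pair $(V,V_0)$ does not depend on the
position of $D$, so we may place $D$ in the first summand. Collapsing the other
summands gives a map $(V,V_0)\to(W,W_0)$ which is the identity on $D$. Composing it
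with $\rho$ proves (ii).

Let $p$ be odd. By (i), $\alpha$ extends to a map $P^n\to V_0$. Together with the
inclusion of $D$ this defines $s$, with $s_*c_P=c$. If we alter the extension on the
$n$--cell of $P^n$ by $x\in\pi_n(V_0)$, then the class of $s\colon\bar P\to V$ in
$\pi_n(V)$ changes by the image of $x$. Now $\pi_n(V_0)\to\pi_n(W_0)\to\pi_n(Q)$ is
onto, so we can make $\bar P\to V\to W\to Q$ nullhomotopic. Then $\bar P\to W$ lifts
to $\widehat W$, and $\rho s_*$ is induced by a selfmap of the pair $(\bar P,P^n)$.

Since $\rho s_*c_P=c_P$, this selfmap is the identity on $H_n(\bar P,P^n)\cong\Z$,
hence also on its subgroup $H_n(\bar P)$ and its quotient $H_{n-1}(P^n)$. So it is a
homotopy equivalence of $\bar P$ and of $P^n$, and $\rho s_*$ is bijective. This
proves (iii).
\end{proof}

\section{Roots which cannot be removed}\label{sec5}

In this section we prove Theorem \ref{roots}. We take
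\[
N=(S^n/G)\,\#\,W^n_p ,
\]
with $p=2$ in cases (a)--(c) and $p=5$ in case (d). The universal covering space $V$
is a connected sum of $k$ copies of $W^n_p$. By rows 2 and 7 of Table \ref{table}
(with $a_2=0$) and \ref{known}(ii), every $a\in K-L$ projects to a map $f$ with
$\omega^\#(f,*)=0$, $N^\#(f,*)=0$ and $MCC(f,*)=k$.

We begin with $p=2$ and use Toda's notation \cite{T}.

\begin{lem}\label{two}
Let $p=2$, $n\ge5$ and $2n-2\le m\le2n$, with $n$ even if $m=2n-2$. Suppose that
$\xi\in\pi_{m-1}(S^{n-1})$ and $\beta=(2\iota_{n-1})\circ\xi$ satisfy
\[
\beta\ne0,\qquad E\beta=0,\qquad\eta_{n-2}\circ\xi=0 .
\]
Then $K\ne L$ in $\pi_m(V)$.
\end{lem}

\begin{proof}
By \ref{W}(i), $\alpha\circ\beta=(2\alpha)\circ\xi=z\circ\eta_{n-2}\circ\xi=0$. So
$c\beta=\delta a$ for some $a$, by \eqref{pair}, and $a\in K$ by \eqref{tau}. In
view of \ref{W}(ii) it remains to show that $c_P$ is injective.

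By Gray's relative James construction \cite{G},
\[
F^n\simeq S^{n-1}\cup_{2[\iota_{n-1},\iota_{n-1}]}e^{2n-2}\cup e^{3n-3}\cup\cdots .
\]
Since $m\le3n-5$, the Blakers--Massey theorem shows that the kernel of $c_P$ is
$(2[\iota_{n-1},\iota_{n-1}])\circ\pi_{m-1}(S^{2n-3})$. For $m=2n-1$ and $m=2n$ this
vanishes because $\pi_{m-1}(S^{2n-3})$ is a stable group of order two. For $m=2n-2$
it vanishes because $n-1$ is odd.
\end{proof}

We need the following classical facts. The first two are collected in Golasi\'nski
and Mukai \cite{GM}; the second rests on Mahowald's elements $\eta_j$ \cite{M}. The
third is due to Kervaire \cite{Ke}.
\begin{enumerate}
\item[(F1)] For $r\ge7$: $[\iota_r,\eta_r]=0$ precisely if $r\equiv3\ (4)$, and
$[\iota_r,\eta_r^2]=0$ precisely if $r\equiv2,3\ (4)$.
\item[(F2)] $[\iota_r,\nu_r]=0$ if $r=2^i-3$, $i\ge3$.
\item[(F3)] For $r\ge9$: $\pi_{r+1}(SO(r))\cong\Z_8$ if $r\equiv1\ (4)$; and
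$\pi_r(SO(r))\cong\Z_4$, $\pi_r(SO(r+1))\cong\Z_2$ if $r\equiv2\ (4)$.
\item[(F4)] If $\partial_{SO}$ is the boundary homomorphism of $SO(r+1)\to S^r$, then
$J\partial_{SO}\gamma=\pm[\iota_r,\gamma]$. Under the $J$--homomorphism the
inclusion $SO(r)\subset SO(r+1)$ corresponds to $\pm E$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{roots}(a)--(c)]
In each case we exhibit an element $\xi$ as in Lemma \ref{two}. Put $r=n-1$.

(a) Take $\xi=\sigma_{15}^2$. It has order four and its suspension has order two
\cite[Theorem 10.3]{T}. So $\beta=2\sigma_{15}^2\ne0$ and $E\beta=0$. Furthermore
$\eta_{14}\sigma_{15}\sigma_{22}=(\bar\nu_{14}+\varepsilon_{14})\sigma_{22}=0$ by
\cite[Lemmas 6.4 and 10.7]{T}.

(b) Here $r=2^i-2\ge14$. By (F1) and (F4), $\partial_{SO}\eta_r$ has order two, so it
equals $2t$ for a generator $t$ of $\pi_r(SO(r))\cong\Z_4$. By exactness $t$ maps to
the nonzero element of $\pi_r(SO(r+1))$. This element is
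$\partial_{SO}\iota_{r+1}$, because $S^{r+1}$ is not parallelizable. Hence $\xi=Jt$
satisfies
\[
2\xi=[\iota_r,\eta_r]\ne0,\qquad E\xi=[\iota_{r+1},\iota_{r+1}].
\]
Since $[\iota_{r-1},\eta_{r-1}]\ne0$, the EHP sequence shows that the Hopf invariant
$\pi_{2r}(S^r)\to\pi_{2r}(S^{2r-1})$ is trivial. So $\xi$ is a suspension, and
$\beta=2\xi=[\iota_r,\eta_r]$. Next,
\[
E(\eta_{r-1}\circ\xi)=\eta_r\circ[\iota_{r+1},\iota_{r+1}]=[\eta_r,\eta_r]
=[\iota_r,\eta_r^2]=0 .
\]
The kernel of $E$ on $\pi_{2r}(S^{r-1})$ is generated by
$[\iota_{r-1},\nu_{r-1}]$, which vanishes by (F2). Thus $\eta_{r-1}\circ\xi=0$.
(Behind this example lies the fact that $[\iota_n,\iota_n]$ does not lift to $P^n$;
compare Mukai and Skopenkov \cite{MS}.)

(c) For $n=5$ take $\xi=\nu_4\eta_7^2$. By \cite[Chapter V]{T},
$[\iota_4,\iota_4]=\pm(2\nu_4-E\nu')$, the elements $\nu_4\eta_7^2$ and
$E\nu'\circ\eta_7^2$ form a basis of $\pi_9(S^4)\cong\Z_2\oplus\Z_2$, and
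$\pi_9(S^3)$ has odd order. As $(2\iota_4)\circ\nu_4=2\nu_4\pm[\iota_4,\iota_4]$, we
get $\beta=[\iota_4,\iota_4]\circ\eta_7^2=E\nu'\circ\eta_7^2\ne0$ and $E\beta=0$.
The element $\eta_3\circ\xi\in\pi_9(S^3)$ is annihilated by $2$, so it is trivial.

Now let $r\equiv1\ (4)$, $r\ge9$. By (F1) and (F4), $\partial_{SO}\eta_r^2$ is the
element of order two in $\pi_{r+1}(SO(r))\cong\Z_8$. Hence
$[\iota_r,\eta_r^2]=4x$ for some $x\in\pi_{2r+1}(S^r)$. Take
$\xi=(2\iota_r)\circ x$. Then $\eta_{r-1}\circ\xi=(2\eta_{r-1})\circ x=0$. By
Hilton's formula
\[
\beta=(4\iota_r)\circ x=4x\pm6[\iota_r,\iota_r]\circ H(x)=4x=[\iota_r,\eta_r^2],
\]
since $H(x)\in\pi_{2r+1}(S^{2r-1})\cong\Z_2$. So $\beta\ne0$ and $E\beta=0$.
\end{proof}

From now on let $p=5$.

\begin{lem}\label{odd}
Let $l\ge7$ be odd. For infinitely many $m$ there is a $5$--primary class
$\gamma\in\pi_{m-2}(S^{l-2})$ such that $\psi=E^2\gamma$ satisfies $5\psi=0$ but
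does not lift to $P^l$.
\end{lem}

\begin{proof}
We use the $v_1$--periodic homotopy groups of spheres, computed by Thompson
\cite{Tho} and Bendersky \cite{Be}; see the summary in \cite[Section 2]{D}. For all
odd $b\ge5$ one has $v_1^{-1}\pi_{b+38}(S^b;5)\cong\Z_{25}$, and the double
suspension from each of these groups to the next is multiplication by $5$ with
respect to suitable generators. By definition \cite{DM} these groups are direct
limits of groups $[S^j\cup_{5^e}e^{j+1},S^b]$. The limit is taken over Adams maps,
which increase $j$, and over the maps
$S^j\cup_{5^{e+1}}e^{j+1}\to S^j\cup_{5^e}e^{j+1}$ of degree $1$ on the bottom cell
and degree $5$ on the top cell.

Take $b=l-2$. Going far enough in the direct system, we can represent a generator by
a class $x\colon S^j\cup_{5^e}e^{j+1}\to S^b$ with $5E^2x=0$ and with $j$ as large
as we please. Put $m=j+2$ and $\gamma=x|S^j$. Then $5^e\gamma=0$ and
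$5E^2\gamma=0$. If $5\gamma$ were trivial, $5x$ would factor through an element of
the finite group $\pi_{j+1}(S^b)$, which we may take to be $5$--primary. Maps of the
second kind would then annihilate $5x$, although $x$ has order $25$ in the limit.
So $5\gamma\ne0$.

For the Moore space $P^l$ we have
$\delta_P\psi=c_P((5\iota_{l-1})\circ E\gamma)=c_PE(5\gamma)$. This is adjoint to
the image of $5\gamma$ under the inclusion $S^{l-2}\to\Omega F^l$ of the bottom cell.
By Cohen, Moore and Neisendorfer \cite{CMN}, this inclusion has a left homotopy
inverse after localization at $5$. Hence $\delta_P\psi\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{roots}(d)]
If $n$ is odd put $l=n$ and $w=\iota_n$. If $n$ is even put $l=2n-1$ and
$w=[\iota_n,\iota_n]$. With $\psi$ as in \ref{odd} and
$s\colon S^n\simeq\bar P\to V$ as in \ref{W}(iii), let
\[
a=s\circ w\circ\psi\in\pi_m(V).
\]

We claim that $\delta_Pw\in\pi_{l-1}(F^n)$ is divisible by $5$. This is clear for
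odd $n$. For even $n$ consider
\[
\Sigma(q\wedge q)\colon\ \Sigma P^{n-1}\wedge P^{n-1}
\xrightarrow{\ \Sigma(1\wedge q)\ }P^l\xrightarrow{\ q\ }S^l .
\]
The Whitehead square of the identity of $P^n=\Sigma P^{n-1}$ is a lifting of
$w\circ\Sigma(q\wedge q)$ to $P^n$. Since $p$ is odd, $\Sigma(1\wedge q)$ has a right
homotopy inverse, so $w\circ q$ lifts as well. Therefore $\delta_Pw$ becomes trivial
when composed with the pinch map $P^{l-1}\to S^{l-1}$. The claim follows from the
Puppe sequence.

Thus $\tau\delta(s\circ w)=5x$ for some $x$, and \eqref{tau} gives
$\tau\delta a=(5x)\circ\psi=x\circ(5\psi)=0$. So $a\in K$.

Suppose that $a\in L$. Then $\delta_P(w\circ\psi)=0$ by \ref{W}(iii), so
$w\circ\psi$ lifts to $P^n$. For odd $n$ this contradicts \ref{odd}. For even $n$
apply the second James--Hopf invariant $H$, which is natural with respect to the
suspended map $q\colon P^n\to S^n$. We find that $H(w\circ\psi)=\pm2\psi$ lifts
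through $\Sigma(q\wedge q)$, and hence to $P^l$. As $5\psi=0$, the class $\psi$
lifts too, again contradicting \ref{odd}. So $a\in K-L$.

If $n$ is odd, then $\delta a=c\beta$ with $\beta=E(5\gamma)$. This is a suspension,
and $\alpha\circ\beta=d\delta a=0$. Hence $\beta\in\Lambda$ and $MC(f,*)=k$. If $n$
is even and $\delta a=c\beta$ for some $\beta$, then $E\beta=0$ by \eqref{tau}. The
kernel of $E$ on an odd dimensional sphere is $2$--primary, whereas $\delta a$ has
order $5$. So no such $\beta$ exists, and $MC(f,*)=\infty$.
\end{proof}

\begin{example}[$N^\#=1$ and $MCC=2$]\label{row8}
Let $m=20$ and $N=\mathbb RP(10)\,\#\,W_2^{10}$. Since $4\alpha=0$, there is a class
$b\in\pi_{10}(V)$ of degree $4$. The Euler characteristic of $V$ is $2$, so
$\partial b=\pm8\iota_9$. Choose $\gamma\in\pi_{19}(S^9)$ of order three (see
\cite{T}) and put $a_2=b\circ E\gamma$. Then $E\partial a_2=\pm8E\gamma\ne0$.

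By the proof of \ref{roots}(c) we can choose $a_1$ with $a_1-a_2\in K-L$. For the
nontrivial covering transformation $h$, \eqref{key} and \eqref{tau} give
$\tau\delta(a_1-ha_2)=\tau o(a_1,a_2)=\pm\inc_*E\partial a_2\ne0$. Hence
$a_1\equiv_Ka_2$ but $a_1\not\equiv_La_2$, and we are in row 8.
\end{example}

Rows 2 and 7 are realized by Theorem \ref{roots}. Rows 1 and 3 occur for spheres,
and rows 4, 5, 6 and 9 for real projective spaces (see \cite[1.17 and 1.19]{K3}).
This completes the proof of Theorem \ref{main}.

\section{Maps into manifolds of dimension at most four}\label{sec6}

In this section we show that the examples above cannot exist for $n\le4$, and we
deduce Theorem \ref{wecken}.

\begin{prop}\label{low}
Let $V$ be closed and simply connected of dimension $n=3$ or $4$, and let $m\ge3$.
For $a_1,a_2\in\pi_m(V)$ we have:
\begin{enumerate}
\item[(i)] if $E\partial a_2=0$, then $\partial a_2=0$;
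\item[(ii)] if $\tau o(a_1,a_2)=0$, then $o(a_1,a_2)=0$. In particular $K=L$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) For $n=3$ there is a vector field without zeros, so $\partial=0$. For $n=4$ the
suspension $E$ is injective because $S^3$ is an H--space.

(ii) If $V$ is a homotopy sphere, $\tau$ is injective (see Section \ref{sec2}).
Otherwise $n=4$ and the second Betti number $b$ of $V$ is positive. It suffices to
show that $a_1-a_2\in L$. For then $o(a_1,a_2)=c\,\partial a_2$, and we conclude by
\eqref{tau} and (i).

Let $X\to V$ be a circle bundle with primitive Euler class. Then $X$ is a closed
simply connected $5$--manifold with $H_2(X)\cong\Z^{b-1}$, and $a_j$ lifts to a class
$\hat a_j\in\pi_m(X)$.

If $b=1$, then $X$ is a homotopy sphere. Triviality of $\omega^\#$ passes to liftings
in a fiber bundle \cite[4.4]{K3}, so $\omega^\#(\hat a_1,\hat a_2)=0$. For $X$ we
have $\partial=0$, and $\tau\delta$ is injective. Hence $\hat a_1=\hat a_2$ by
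\ref{obstr}, and $a_1=a_2$.

If $b\ge2$, then $X$ is a connected sum of $S^3$--bundles over $S^2$ by Barden's
classification \cite{Ba}. Such a bundle $X'$ has a section, so
$\Omega(X'-\{*\})\to\Omega X'$ has a right homotopy inverse. By Theriault
\cite[Theorem 1.4]{Th} (see also \cite[Theorem 10.6]{H}), a connected sum of closed
simply connected manifolds inherits this property from any one summand. Hence
$\hat a_1-\hat a_2$ has a representative which misses a ball in $X$. A fiber of
$X\to V$ is a nullhomotopic circle in a $5$--manifold, so an ambient isotopy moves it
into this ball. Therefore $\hat a_1-\hat a_2$ also has a representative which misses
a fiber, and $a_1-a_2\in L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wecken}]
(i)$\Rightarrow$(ii). If $\omega^\#(f,*)=0$, then $(f,*)$ is loose by (i). By
\cite{Br} we can deform $f$ off $*$. We can also preserve the base point, since
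$\pi_1(N-\{*\})\to\pi_1(N)$ is onto.

(ii)$\Rightarrow$(iii). Apply Theorem \ref{roots} to the trivial group, using (c) for
$n=5$ and (d) for $n\ge6$.

(iii)$\Rightarrow$(i). By \ref{known}(iv) we may assume that $m\ge n$ and that $N$ is
closed with finite fundamental group. If $n=2$, then $N=S^2$ or $\mathbb RP(2)$, and
the claim follows from \cite[1.14 and 1.17]{K3} because $E$ is injective on
$\pi_*(S^1)$. If $n=3$ or $4$, Proposition \ref{low} excludes rows 2, 5, 7 and 8 of
Table \ref{table}. In all other rows $MCC=N^\#$.
\end{proof}

\end{document}
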